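\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fb}{\mathfrak{b}_0}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dG}{\mathrm{d}\Gamma}
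\newcommand{\Ord}{\mathrm{O}_{\mathcal{N}}}
\newcommand{\hc}{\mathrm{h.c.}}

\begin{document}

\title{A short proof of the central limit theorem\\ for Bose gases with singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rademacher's multivariate central limit theorem for the dynamics of $N$ bosons with pair potential $N^{3\beta-1}V(N^\beta x)$, $0<\beta<1$. The original proof rests on the norm approximation of Brennecke, Nam, Napi\'orkowski and Schlein. Ours quotes no many-body estimate. We complete a square in the interaction and show that the remainder is a small Kato-smooth perturbation of a quadratic dynamics. The argument needs no energy estimates, and it also improves the rate of the norm approximation.
\end{abstract}

\section{Introduction}

Let $N$ bosons be described on $L^2_s(\R^{3N})$ by the Hamilton operator
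\begin{equation}
H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac1N\sum_{i<j}V_N(x_i-x_j),\qquad V_N(x)=N^{3\beta}V(N^\beta x).
\end{equation}
Throughout, $V\ge0$ is smooth, radial and of compact support, and $0<\beta<1$. These scalings lie between the mean-field regime $\beta=0$ and the Gross--Pitaevskii regime $\beta=1$. A Bose--Einstein condensate persists under the evolution $\psi_{N,t}=e^{-iH_Nt}\psi_{N,0}$, and its wave function follows the equation
\begin{equation}\label{eq:NLS}
i\partial_t\ph_t=-\Delta\ph_t+\fb|\ph_t|^2\ph_t,\qquad \fb=\int V .
\end{equation}

The fluctuations of one-particle observables around the condensate are Gaussian. This was shown for $\beta=0$ in \cite{BKS,BSS} and for $0<\beta<1$ by Rademacher \cite{R}. For $\beta=1$, see \cite{RS} for ground states and \cite{COS} for the dynamics. The proof in \cite{R} starts from the norm approximation of \cite{BNNS}, which carries most of the difficulty. There the many-body generator is conjugated with a time-dependent Bogoliubov transformation, and the resulting terms are controlled by energy estimates.

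Here we prove the theorem of \cite{R} directly. Apart from standard facts about Fock space and the free Schr\"odinger group, we quote only the one-particle bounds \eqref{eq:omega} and \eqref{eq:H4} below. We put $\gamma=\min\{\beta,1-\beta\}$, and $C_t$ denotes any constant of the form $C\exp(\exp(C|t|))$ with $C$ independent of $N$ and $t$. Products of such constants, and $\exp(Ce^{C|t|})$, are again bounded by some $C_t$.

\subsection{Norm approximation}

\textit{Correlation structure.} Fix $\ell>0$. Let $f_N$ be the Neumann ground state of $-\Delta+\frac1{2N}V_N$ on the ball $B_\ell$, with eigenvalue $\lambda_N$. We normalize and extend it by $f_N(x)=1$ for $|x|\ge\ell$, and set $\omega_N=1-f_N$. For large $N$ we then have, on all of $\R^3$,
\begin{equation}\label{eq:scat}
-\Delta(N\omega_N)=\tfrac12V_Nf_N-N\lambda_Nf_N\mathbf 1_{B_\ell},
\end{equation}
and by \cite[Lemma 2.1]{BCS}
\begin{equation}\label{eq:omega}
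\Big|N\lambda_N-\frac{3\fb}{8\pi\ell^3}\Big|\le CN^{\beta-1},\qquad 0\le N\omega_N(x)\le\frac{C}{|x|+N^{-\beta}} .
\end{equation}
Let $\ph_0\in H^4(\R^3)$ with $\|\ph_0\|_2=1$. With this initial datum, let $\ph_t$ solve \eqref{eq:NLS} and let $\ph_{N,t}$ solve the modified Hartree equation
\begin{equation}\label{eq:Hartree}
i\partial_t\ph_{N,t}=(-\Delta+h_{N,t})\ph_{N,t},\qquad h_{N,t}=(V_Nf_N)*|\ph_{N,t}|^2 .
\end{equation}
Both solutions are global, and by \cite[Proposition B.1]{BCS}
\begin{equation}\label{eq:H4}
\|\ph_t\|_{H^4}+\|\ph_{N,t}\|_{H^4}\le Ce^{C|t|}.
\end{equation}
We write $q_t=1-|\ph_t\rangle\langle\ph_t|$ and $q_{N,t}=1-|\ph_{N,t}\rangle\langle\ph_{N,t}|$.

\medskip
\textit{Excitations and initial data.} Let $\cF$ be the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$ and number operator $\cN$. For normalized $\ph$, let $\cF^{\le N}_{\perp\ph}$ be the subspace with at most $N$ particles, all orthogonal to $\ph$. The unitary excitation map $\cU_\ph:L^2_s(\R^{3N})\to\cF_{\perp\ph}^{\le N}$ of \cite{LNSS} is given by
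\begin{equation}\label{eq:U}
\cU_\ph^*\xi=\sum_{n=0}^N\frac{a^*(\ph)^{N-n}}{\sqrt{(N-n)!}}\,\xi^{(n)} .
\end{equation}
For a symmetric kernel $\eta\in L^2(\R^6)$ let $T(\eta)=\exp\big(\frac12\int dxdy\,[\overline{\eta(x,y)}a_xa_y-\hc]\big)$. This unitary acts on $\phi_a(f)=a^*(f)+a(f)$ by
\begin{equation}\label{eq:T}
T(\eta)\phi_a(f)T(\eta)^*=\phi_a(e^{\eta J}f),\qquad e^{\eta J}f=\cosh_\eta f+\sinh_\eta\overline f,
\end{equation}
where $Jf=\overline f$. As in \cite{R}, the initial state is
\begin{equation}\label{eq:init}
\psi_{N,0}=\cU_{\ph_0}^*\mathbf 1^{\le N}T(\eta_{N,0})^*\Omega,\qquad
\eta_{N,0}=-(q_0\otimes q_0)\Big[N\omega_N(x-y)\,\ph_0^2\big(\tfrac{x+y}2\big)\Big].
\end{equation}

\medskip
\textit{Quadratic dynamics.} Abbreviate $\ph=\ph_{N,t}$, $q=q_{N,t}$, $h=h_{N,t}$. Identifying operators with their kernels, put
\[
K_1=q\,\big[\ph(x)V_N(x-y)\overline{\ph(y)}\big]\,q,\qquad K_2=(q\otimes q)\big[\ph(x)(V_Nf_N)(x-y)\ph(y)\big].
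\]
We define unitaries $\bU_t$ on $\cF$ by $\bU_0=T(\eta_{N,0})^*$ and $i\partial_t\bU_t=\bH_{N,t}\bU_t$, where
\begin{equation}\label{eq:bH}
\bH_{N,t}=\dG(-\Delta+h+K_1)+\frac12\int dxdy\,\big[K_2(x,y)a_x^*a_y^*+\hc\big].
\end{equation}
For fixed $N$, the operator $h+K_1$ is bounded and $K_2\in L^2(\R^6)$, both continuously in $t$. It is then standard that $\bU_t$ exists and preserves the domain of every power of $\cN$; see \cite{GV,LNS}.

\begin{proposition}\label{prop:norm}
There are real phases $\theta_N(t)$ such that, for all large $N$ and all $t\in\R$,
\[
\big\|\cU_{\ph_{N,t}}\psi_{N,t}-e^{-i\theta_N(t)}\bU_t\Omega\big\|\le C_tN^{-(1-\beta)/2}.
\]
\end{proposition}

The closest earlier result is \cite[Theorems 1 and 2]{BNNS}; see also \cite{BCS,GM,NN}. It allows more general initial data, assumes that $\ell$ is small, and bounds the \emph{square} of the distance by $C_tN^{-\alpha}$ for $\alpha<\gamma/2$. Inserted directly into an expectation value, that bound gives an error $N^{-\alpha/2}$. Proposition \ref{prop:norm} gives the full rate $N^{-\alpha}$ stated in \cite{R}, for every $\ell$.

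\subsection{Bogoliubov transformation}\label{sec:bog}

The limit of $N\omega_N$ is the function $\omega_\infty(x)=\frac{\fb}{8\pi}\big(\frac1{|x|}-\frac3{2\ell}+\frac{|x|^2}{2\ell^3}\big)\mathbf 1_{B_\ell}(x)$, which solves
\begin{equation}\label{eq:scatinf}
-\Delta\omega_\infty=\frac{\fb}{2}\,\delta-\frac{3\fb}{8\pi\ell^3}\mathbf 1_{B_\ell}.
\end{equation}
Let $\eta_t=-(q_t\otimes q_t)[\omega_\infty(x-y)\ph_t^2(\frac{x+y}2)]$. Given $f\in L^2(\R^3)$, solve the real-linear equation
\begin{equation}\label{eq:lin}
i\partial_\tau w_\tau=(-\Delta+\fb|\ph_\tau|^2)w_\tau+\fb\,q_\tau\big(|\ph_\tau|^2q_\tau w_\tau-\ph_\tau^2\,\overline{q_\tau w_\tau}\big),\qquad w_t=f,
\end{equation}
which is a bounded perturbation of the free equation. We define $\Theta_tf=e^{\eta_0J}w_0$.

\begin{proposition}\label{prop:bog}
There are real-linear maps $\Theta_{N,t}$ on $L^2(\R^3)$ with $\bU_t^*\phi_a(f)\bU_t=\phi_a(\Theta_{N,t}f)$. For all large $N$ and all $t\in\R$ we have, in operator norm,
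\[
\|\Theta_t\|\le C_t,\qquad\|\Theta_{N,t}-\Theta_t\|\le C_tN^{-\gamma}.
\]
\end{proposition}

In \cite{R} the covariance is expressed through $T_t=T(\eta_t)$ and the limiting dynamics $\cU_2(t;0)$ of \cite{BNNS}. The map used there is $f\mapsto\nu$, where
\[
\cU_2(t;0)^*\,T_t\,\phi_a(f)\,T_t^*\,\cU_2(t;0)=\phi_a(\nu).
\]
This map is $\Theta_t$. Indeed, let $\bH_t$ be the expression \eqref{eq:bH} with $\ph_t$ in place of $\ph_{N,t}$ and $\fb\delta$ in place of $V_N$ and $V_Nf_N$. The generator of $\cU_2$ is $(i\partial_tT_t)T_t^*+T_t\bH_tT_t^*$. (The formulas in \cite{BNNS} give the second summand in normal order, with the constant dropped and the $\delta$-singular pair term cancelled by \eqref{eq:scatinf}.) So the fields conjugated with $T_t^*\cU_2(t;0)$ obey the Heisenberg equation of $\bH_t$, and the computation in the first paragraph of Section \ref{sec:proofbog} gives $\nu=\Theta_tf$.

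\subsection{Central limit theorem}

To a bounded self-adjoint operator $O_j$ on $L^2(\R^3)$ we associate
\[
\cO_{j,N,t}=\frac1{\sqrt N}\sum_{i=1}^N\big(O_j^{(i)}-\langle\ph_{N,t},O_j\ph_{N,t}\rangle\big),
\]
where $O_j^{(i)}$ acts on the $i$-th particle. We write $\mathbb E_\psi[\,\cdot\,]=\langle\psi,\cdot\,\psi\rangle$ and $g(x)=\int ds\,\widehat g(s)e^{isx}$.

\begin{theorem}\label{thm}
Let $\beta\in(0,1)$, $\ell>0$, $V$ and $\ph_0\in H^4(\R^3)$ be as above, and let $\psi_{N,t}$ be the evolution of \eqref{eq:init}. For bounded self-adjoint $O_1,\dots,O_k$ put $\nu_{j,t}=\Theta_t(q_tO_j\ph_t)$. Suppose that the symmetric matrix $\Sigma_t\in\mathbb C^{k\times k}$ with
\[
(\Sigma_t)_{ij}=(\Sigma_t)_{ji}=\langle\nu_{i,t},\nu_{j,t}\rangle\qquad(i\le j)
\]
is invertible. Let $g_1,\dots,g_k\in L^1(\R)$ with $\widehat g_j\in L^1(\R,(1+|s|)^3ds)$. Then, for every $\alpha\le(1-\beta)/2$,
\begin{align*}
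&\bigg|\mathbb E_{\psi_{N,t}}\big[g_1(\cO_{1,N,t})\cdots g_k(\cO_{k,N,t})\big]-\frac1{\sqrt{(2\pi)^k\det\Sigma_t}}\int_{\R^k}dx\,g_1(x_1)\cdots g_k(x_k)\,e^{-\frac12x\cdot\Sigma_t^{-1}x}\bigg|\\
&\qquad\le C\exp(\exp(C|t|))\,N^{-\alpha}\prod_{j=1}^k\int ds\,|\widehat g_j(s)|\big(1+N^{\alpha-\gamma}|s|^2+N^{\alpha-1/2}|s|^3\big).
\end{align*}
The constant $C$ depends only on $\beta,\ell,V,\ph_0,k$ and the norms $\|O_j\|$.
\end{theorem}

The root of the determinant is fixed by continuity along $\Sigma_t+\lambda$, $\lambda\ge0$, starting from the principal root at large $\lambda$. Theorem \ref{thm} contains \cite[Theorem 1.4]{R}, where $\alpha<\min\{\beta/2,(1-\beta)/2\}$ and the weight has the further term $N^{\alpha-1}|s|^4$. We have corrected evident misprints of \cite{R} in the Gaussian exponent and, following \cite{BNNS}, in \eqref{eq:NLS}, in $\omega_\infty$ and in the generator of $\cU_2$.

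\medskip
\textit{Idea of the proof.} The scattering equation produces a modified annihilation field $c_x$ which, along $\bU_t$, solves the free Schr\"odinger equation with a source of order one. After completing a square, every singular term by which the many-body generator differs from $\bH_{N,t}$ contains the factor $(V_N(x-y)/N)^{1/2}c_xc_y$ or its adjoint. This factor can be large at a fixed time. By dispersion in $x-y$, however, it is of order $N^{-(1-\beta)/2}$ in $L^2(dt)$. A finite Dyson expansion then proves Proposition \ref{prop:norm}. The only a priori information on the many-body evolution that we use is the conservation of the norm.

The individual tools are known. The correlation kernel is that of \cite{BOS,BCS}. Squares are completed in the interaction in \cite{FS}, and renormalized operators replace unitary conjugations in \cite{Br,BK}. Smooth perturbations go back to Kato \cite{K} and, for weak pair potentials, to Iorio and O'Carroll \cite{IO}. The dyadic argument in Lemma \ref{lem:smooth} is that of Rademacher and Menshov; compare \cite{CK}. Space-time estimates were used for Fock space approximations with $\beta<2/3$ in \cite{GM}, and iterated Duhamel expansions for small $\beta$ in \cite{BPPS}. Estimate \eqref{eq:bil} is a standard bilinear bound, of the kind used in \cite{KM}. The comparison with Weyl operators in Section \ref{sec:proofthm} condenses the argument of \cite{BSS,RS,R}.

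\section{Proof of Results}

We take $N$ large and $t>0$; negative times are treated in the same way. The running time is $\tau\in[0,t]$. We put
\[
W=V_N/N,\qquad\eps=N^{-(1-\beta)/2}.
\]
The symbols $\ph,q,h,K_1,K_2$ without further subscripts denote the $N$-dependent objects at time $\tau$, and $M=h+K_1$. For a one-particle operator $P$, we write $\|P\|$ for the operator norm, $\|P\|_2$ for the Hilbert--Schmidt norm and $\overline P=JPJ$.

Evolution equations are understood in the interaction picture of the kinetic energy. In that picture all generators below are bounded by powers of $\cN+1$ for fixed $N$, so the computations are valid on $\bigcap_pD(\cN^p)$.

\subsection{Preliminaries}

We never need to count powers of $\cN$, and the following notation suppresses them.

\begin{definition}
Let $A$ be an operator from $\mathfrak h\otimes\cF$ to $\mathfrak h'\otimes\cF$, where $\mathfrak h,\mathfrak h'$ are auxiliary Hilbert spaces. We write $A=\Ord(\delta_N)$ if there is an integer $n\ge0$, independent of $N,t,\tau$, such that for every $p\in\mathbb Z$
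\[
\|(\cN+1)^pA(\cN+1)^{-p-n}\|\le C_t\,\delta_N ,
\]
uniformly in $\tau\in[0,t]$. The constant may depend on $p$.
\end{definition}

Such bounds pass to adjoints and multiply under composition. We regard a family of operators indexed by $x\in\R^3$ as a single operator from $\cF$ to $L^2(\R^3)\otimes\cF$, and similarly for two indices. The basic example is the field
\[
(Pa+Qa^*)_x=\int dz\,\big(P(x,z)a_z+Q(x,z)a_z^*\big).
\]
It changes the particle number by one and satisfies
\begin{equation}\label{eq:field}
\|(Pa+Qa^*)\xi\|\le(\|P\|+\|Q\|_2)\,\|(\cN+1)^{1/2}\xi\| .
\end{equation}
Hence it is $\Ord(1)$ whenever $\|P\|+\|Q\|_2\le C_t$.

The modified annihilation field is
\[
c_x=a_x-a^*(\kappa_x),\qquad\kappa_x(y)=\kappa(x,y)=-N\omega_N(x-y)\,\ph^2\big(\tfrac{x+y}2\big).
\]
By \eqref{eq:omega} we have $\|N\omega_N\|_2\le C$ and $0\le f_N\le1$. Together with \eqref{eq:Hartree} and \eqref{eq:H4} this gives
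\begin{equation}\label{eq:kappa}
\|\kappa\|_2+\|\partial_\tau\kappa\|_2+\sup_x\|\kappa_x\|_2+\|M\|+\|K_2\|\le Ce^{C\tau}.
\end{equation}
In particular $c=\Ord(1)$. We use the coordinates $r=x-y$ and $R=(x+y)/2$, in which $\Delta_x+\Delta_y=2\Delta_r+\frac12\Delta_R$. Since $\ph(x)\ph(y)$ is even in $r$, Taylor's formula and \eqref{eq:H4} give
\begin{equation}\label{eq:Taylor}
\|\ph(x)\ph(y)-\ph^2(R)\|_{L^2(dR)}\le Ce^{C\tau}|r|^2 .
\end{equation}

\begin{lemma}[Equation for the modified field]\label{lem:c}
There is a field $d=Pa+Qa^*$ with $\|P\|+\|Q\|_2\le Ce^{C\tau}$ such that
\begin{equation}\label{eq:c}
(i\partial_\tau+\Delta_x)\,\bU_\tau^*c_x\bU_\tau=\bU_\tau^*d_x\bU_\tau .
\end{equation}
Moreover, $\bU_\tau=\Ord(1)$.
\end{lemma}

\begin{proof}
The Heisenberg equation of \eqref{eq:bH} is
\begin{equation}\label{eq:Heis}
i\partial_\tau\,\bU_\tau^*a_x\bU_\tau=\bU_\tau^*\big((-\Delta+M)a+K_2a^*\big)_x\bU_\tau .
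\end{equation}
Together with its adjoint, it gives \eqref{eq:c} with
\[
P=M+\kappa\overline{K_2},\qquad Q=K_2-(\Delta_x+\Delta_y)\kappa-i\partial_\tau\kappa+\kappa\overline M .
\]
By \eqref{eq:kappa}, only the first two terms of $Q$ need attention. Let $\widetilde K_2=(V_Nf_N)(r)\ph(x)\ph(y)$. The scattering equation \eqref{eq:scat} yields
\begin{align*}
K_2-(\Delta_x+\Delta_y)\kappa={}&(K_2-\widetilde K_2)+(V_Nf_N)(r)\big[\ph(x)\ph(y)-\ph^2(R)\big]\\
&+2N\lambda_N(f_N\mathbf 1_{B_\ell})(r)\,\ph^2(R)+\tfrac12N\omega_N(r)\,(\Delta\ph^2)(R).
\end{align*}
Each term has $L^2(\R^6)$-norm at most $Ce^{C\tau}$. The first has rank at most two and operator norm at most $2\fb\|\ph\|_\infty^2$. For the second, use \eqref{eq:Taylor} and $\||r|^2V_N\|_2\le CN^{-\beta/2}$. For the last two, use \eqref{eq:omega} and \eqref{eq:H4}.

Next, \eqref{eq:T}, \eqref{eq:Heis} and Gronwall's lemma show that $\bU_\tau^*a\bU_\tau=ua+va^*$ with $\|u\|+\|v\|\le C_t$. The coefficient of $a^*$ in $\bU_\tau^*c\,\bU_\tau$ is $\widetilde v=v-\kappa\overline u$. By \eqref{eq:c},
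\[
(i\partial_\tau+\Delta)\widetilde v=P\widetilde v+(P\kappa+Q)\overline u .
\]
At $\tau=0$ we have $\|\widetilde v\|_2\le C$. Gronwall's lemma gives $\|\widetilde v\|_2\le C_t$, and hence $\|v\|_2\le C_t$.

By \eqref{eq:field}, the operator $\bU_\tau^*(\cN+1)\bU_\tau$ therefore has norm at most $C_t(n+1)$ on the $n$-particle sector, and it changes the particle number by at most two. Taking its $p$-th power we obtain $\|(\cN+1)^p\bU_\tau(\cN+1)^{-p}\|\le C_t$ for $p\ge0$. The same holds for $\bU_\tau^*$, because the inverse Bogoliubov transformation is $\bU_\tau a\bU_\tau^*=u^*a-v^{\mathrm T}a^*$. Taking adjoints covers $p<0$.
\end{proof}

Define the pair operator $\cD:\cF\to L^2(\R^6)\otimes\cF$ and the column $X_\tau$ by
\[
\cD_{xy}=\sqrt{W(x-y)}\;c_xc_y,\qquad X_\tau=\begin{pmatrix}\bU_\tau\\ \eps^{-1}\cD\,\bU_\tau\end{pmatrix}.
\]
Since $\|W\|_\infty^{1/2}\le C\eps N^\beta$, we have the crude bound $X_\tau=\Ord(N)$. Integration in time does much better. Let
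\[
(\cX\xi)(\tau)=X_\tau\xi,\qquad(\cR F)(\tau)=\int_0^\tau d\tau'\,X_\tau X_{\tau'}^*F(\tau'),
\]
where the auxiliary space for functions of $\tau$ is $L^2([0,t];\mathbb C\oplus L^2(\R^6))$.

\begin{lemma}[Smoothing]\label{lem:smooth}
We have $\cX=\Ord(1)$ and $\cR=\Ord(\log N)$.
\end{lemma}

\begin{proof}
By unitarity and the $L^1\to L^\infty$ bound for the free group on $\R^3$,
\[
\|\sqrt We^{2i\tau\Delta}\sqrt W\|\le\min\big\{\|W\|_\infty,\,C\|W\|_1|\tau|^{-3/2}\big\}\le CN^{-1}\min\{N^{3\beta},|\tau|^{-3/2}\}.
\]
The integral of the right side over $\tau\in\R$ is $C\eps^2$. The $TT^*$ argument and Schur's test give $\int d\tau\,\|\sqrt We^{2i\tau\Delta}f\|_2^2\le C\eps^2\|f\|_2^2$. We apply this in the variable $r$ and use Duhamel's formula. For functions $\Psi_\tau$ with values in $L^2(\R^6)\otimes\cF$ we get
\[
\Big(\int_0^td\tau\,\|\sqrt{W(x-y)}\,\Psi_\tau\|^2\Big)^{1/2}\le C\eps\Big(\|\Psi_0\|+\int_0^td\tau\,\|(i\partial_\tau+\Delta_x+\Delta_y)\Psi_\tau\|\Big).
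\]
Take $\Psi_\tau(x,y)=(\cN+1)^p\,\bU_\tau^*c_xc_y\bU_\tau\xi$. By Lemma \ref{lem:c} and the product rule,
\[
(i\partial_\tau+\Delta_x+\Delta_y)\,\bU_\tau^*c_xc_y\bU_\tau=\bU_\tau^*(d_xc_y+c_xd_y)\bU_\tau=\Ord(1).
\]
So the map $\xi\mapsto(\bU_\tau^*\cD\,\bU_\tau\xi)_{\tau\in[0,t]}$ is $\Ord(\eps)$. Since $\bU_\tau=\Ord(1)$, it follows that $\cX=\Ord(1)$.

The operator $\cX\cX^*=\Ord(1)$ has the kernel $X_\tau X_{\tau'}^*$, and $\cR$ is obtained by restricting this kernel to $\tau'<\tau$. Bisect $[0,t]$ repeatedly, $L$ times. The triangle $\{\tau'<\tau\}$ splits into $L$ families of squares and $2^L$ small triangles along the diagonal. The $j$-th family consists of the squares $I^+\times I^-$, where $I^-$ and $I^+$ are the left and right halves of an interval cut in step $j$. Within one family these intervals are disjoint. Each family thus contributes a direct sum of blocks of $\cX\cX^*$, which is $\Ord(1)$ uniformly in $j$. The small triangles contribute $\Ord(2^{-L}N^2)$, by the crude bound and Schur's test. Now choose $L=\lceil2\log_2N\rceil$.
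\end{proof}

\subsection{Proof of Proposition \ref{prop:norm}}

Put $\widetilde a_x=(qa)_x=a_x-\ph(x)a(\ph)$ and $\sigma_j=\sqrt{(N-j-\cN)_+}$ for $j=0,1$. Apply $a_x$ to \eqref{eq:U}, once and then twice. Using the excitation maps for $N-1$ and $N-2$ particles on the left, we find on $\cF_{\perp\ph}^{\le N}$
\begin{align}
\cU_\ph\,a_x\,\cU_\ph^*&=\ph(x)\sigma_0+\widetilde a_x,\notag\\
\cU_\ph\,a_xa_y\,\cU_\ph^*&=\ph(x)\ph(y)\sigma_0\sigma_1+\sigma_1\big(\ph(x)\widetilde a_y+\ph(y)\widetilde a_x\big)+\widetilde a_x\widetilde a_y=:A_{xy}.\label{eq:A}
\end{align}
In particular, for every bounded self-adjoint $O$,
\begin{equation}\label{eq:dG}
\cU_\ph\,\dG(O)\,\cU_\ph^*=\langle\ph,O\ph\rangle\sigma_0^2+\big[\sigma_0\,a(qO\ph)+\hc\big]+\dG(qOq).
\end{equation}
We use the right sides to extend these operators to $\cF$.

\begin{lemma}[Completing the square]\label{lem:square}
The vector $\xi_\tau=\cU_{\ph_{N,\tau}}\psi_{N,\tau}$ solves $i\partial_\tau\xi_\tau=\cL_\tau\xi_\tau$ with
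\[
\cL_\tau=E_N(\tau)+\bH_{N,\tau}+\tfrac12\cD^*\cD+\cD^*\cC+\cC^*\cD+\cE .
\]
Here $E_N(\tau)\in\R$, $\cC=\Ord(1)$, and $\cE=\Ord(\eps)$ is symmetric.
\end{lemma}

\begin{proof}
The one-particle propagator of $-\Delta+h$ maps $\ph_0$ to $\ph_{N,\tau}$, so its second quantization intertwines $\cU_{\ph_0}$ and $\cU_{\ph_{N,\tau}}$. Hence $\xi_\tau$ has the generator $\dG(-\Delta+h)+\cU_\ph\big(H_N-\dG(-\Delta+h)\big)\cU_\ph^*$. With \eqref{eq:A}, \eqref{eq:dG} and $\mu=\langle\ph,h\ph\rangle$, we may therefore take
\[
\cL_\tau=\dG(-\Delta+h-qhq)-\mu\sigma_0^2-\big[\sigma_0\,a(qh\ph)+\hc\big]+\frac12\int dxdy\,W(r)A_{xy}^*A_{xy}.
\]
Let $B_{xy}=\sqrt{W(r)}\,\big(A_{xy}-Nf_N(r)\ph(x)\ph(y)\big)$. Up to a real constant, the last integral equals $\frac12B^*B$ plus the cross term
\[
\frac12\int dxdy\,(V_Nf_N)(r)\,\overline{\ph(x)\ph(y)}\,A_{xy}=\frac\mu2\sigma_0\sigma_1+\sigma_1a(qh\ph)+\frac12\int dxdy\,\overline{K_2(x,y)}\,a_xa_y
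\]
plus the adjoint of this term. Thus, up to a real constant,
\begin{equation}\label{eq:L}
\cL_\tau=\bH_{N,\tau}+\tfrac12B^*B-\dG(qhq+K_1)+\mu(\sigma_0\sigma_1-\sigma_0^2)+\big[(\sigma_1-\sigma_0)a(qh\ph)+\hc\big].
\end{equation}
From the definition of $\sigma_j$ we read off
\begin{equation}\label{eq:sigma}
\sigma_j=\sqrt N+\Ord(N^{-1/2}),\qquad\sigma_0^2-\sigma_0\sigma_1=\tfrac12\mathbf 1^{\le N-1}+\tfrac12(\sigma_0-\sigma_1)^2=\tfrac12+\Ord(N^{-1}).
\end{equation}
So the last two terms of \eqref{eq:L} add up to $-\mu/2+\Ord(N^{-1/2})$.

It remains to compute $B$. The commutation relations give
\[
a_xa_y=\kappa(x,y)+c_xc_y+a^*(\kappa_x)a_y+a^*(\kappa_y)c_x .
\]
Inserting this into \eqref{eq:A}, we obtain
\begin{align*}
A_{xy}-Nf_N(r)\ph(x)\ph(y)={}&c_xc_y+\sigma_1\big(\ph(x)\widetilde a_y+\ph(y)\widetilde a_x\big)\\
&+a^*(\kappa_x)a_y+a^*(\kappa_y)c_x-\ph(x)a(\ph)\widetilde a_y-\ph(y)a(\ph)a_x\\
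&+(\sigma_0\sigma_1-N)\ph(x)\ph(y)+N\omega_N(r)\big[\ph(x)\ph(y)-\ph^2(R)\big].
\end{align*}
After multiplication by $\sqrt{W(r)}$, the last two lines are $\Ord(N^{-1/2})$, because $\|W\|_1=\fb/N$. Indeed, in each term of the second line the left factor is $\Ord(1)$ uniformly in one variable, by \eqref{eq:kappa} and \eqref{eq:H4}, and the right factor is an $\Ord(1)$ field in the other variable. In the third line we use $\sigma_0\sigma_1-N=\Ord(1)$, the bound $N\omega_N(r)|r|^2\le C$ and \eqref{eq:Taylor}. Using \eqref{eq:sigma} in the first line, we conclude that
\[
B=\cD+2\cC,\qquad2\cC=\cC^0+\Ord(N^{-1/2}),\qquad\cC^0_{xy}=\sqrt{V_N(r)}\,\big(\ph(x)\widetilde a_y+\ph(y)\widetilde a_x\big),
\]
where $\cC^0=\Ord(1)$. Hence $\frac12B^*B=\frac12\cD^*\cD+\cD^*\cC+\cC^*\cD+\frac12(\cC^0)^*\cC^0+\Ord(N^{-1/2})$. Finally, since $\omega_N\le CN^{\beta-1}$,
\[
\tfrac12(\cC^0)^*\cC^0=\dG\big(q(V_N*|\ph|^2)q+K_1\big)=\dG(qhq+K_1)+\Ord(N^{\beta-1}).
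\]
This cancels the third term of \eqref{eq:L}. Both $N^{-1/2}$ and $N^{\beta-1}$ are at most $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
Let $\theta_N(\tau)=\int_0^\tau E_N$ and $\zeta(\tau)=e^{i\theta_N(\tau)}\bU_\tau^*\xi_\tau$. By Lemma \ref{lem:square}, $i\partial_\tau\zeta=\cG_\tau\zeta$ with the symmetric operator
\[
\cG_\tau=\eps X_\tau^*ZX_\tau,\qquad Z=\begin{pmatrix}\eps^{-1}\cE&\cC^*\\ \cC&\eps/2\end{pmatrix}=\Ord(1).
\]
Initially, $\|\zeta(0)-\Omega\|=\|\mathbf 1^{>N}\bU_0\Omega\|\le N^{-1}\|\cN\bU_0\Omega\|\le C/N$.

Define the Dyson terms by $\zeta_0=\Omega$ and $\zeta_{j+1}(\tau)=-i\int_0^\tau d\tau'\,\cG_{\tau'}\zeta_j(\tau')$, and put $F_j(\tau)=X_\tau\zeta_j(\tau)$. Then
\[
F_j=(-i\eps\cR Z)^j\cX\Omega,\qquad\zeta_{j+1}(t)=-i\eps\cX^*ZF_j,\qquad\cG_\tau\zeta_j(\tau)=\eps X_\tau^*ZF_j(\tau).
\]
All powers of $\cN+1$ act trivially on $\Omega$. So for each fixed $j$, Lemma \ref{lem:smooth} and the crude bound on $X_\tau$ give
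\[
\|\zeta_{j+1}(t)\|\le C_t\,\eps\,(\eps\log N)^j,\qquad\int_0^td\tau\,\|\cG_\tau\zeta_j(\tau)\|\le C_t\,\eps N(\eps\log N)^j .
\]
Fix an integer $m>2/(1-\beta)$, so that $N(\eps\log N)^m\le C$. The difference $\widetilde\zeta=\zeta-\sum_{j=0}^m\zeta_j$ solves $i\partial_\tau\widetilde\zeta=\cG_\tau\widetilde\zeta+\cG_\tau\zeta_m$. Since $\cG_\tau$ is symmetric, $\|\widetilde\zeta\|$ grows at most at the rate $\|\cG_\tau\zeta_m\|$. Therefore
\[
\|\zeta(t)-\Omega\|\le\sum_{j=1}^m\|\zeta_j(t)\|+\|\zeta(0)-\Omega\|+\int_0^td\tau\,\|\cG_\tau\zeta_m(\tau)\|\le C_t\,\eps .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:bog}}\label{sec:proofbog}

Let $w^N$ solve $i\partial_\tau w^N=-\Delta w^N+\cA_Nw^N$ with $w_t^N=f$, where $\cA_Nw=Mw-K_2\overline w$. By \eqref{eq:Heis}, the operator $\bU_\tau^*\phi_a(w_\tau^N)\bU_\tau$ has zero $\tau$-derivative. Comparing $\tau=t$ with $\tau=0$ and using \eqref{eq:T}, we get $\bU_t^*\phi_a(f)\bU_t=\phi_a(\Theta_{N,t}f)$ with $\Theta_{N,t}f=e^{\eta_{N,0}J}w_0^N$.

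Write \eqref{eq:lin} as $i\partial_\tau w=-\Delta w+\cA w$, and let $\|f\|_2=1$. Both $\cA_N$ and $\cA$ have norm at most $Ce^{C\tau}$, so $\|w_\tau^N\|_2+\|w_\tau\|_2\le C_t$. It now suffices to prove
\begin{equation}\label{eq:two}
\|\eta_{N,0}-\eta_0\|\le CN^{-\gamma},\qquad\|w_0^N-w_0\|_2\le C_tN^{-\gamma}.
\end{equation}

\textit{The kernels.} By \eqref{eq:scat}, \eqref{eq:omega} and \eqref{eq:scatinf}, the distribution $-\Delta(N\omega_N-\omega_\infty)$ equals $\frac12(V_N-\fb\delta)$ plus a function of $L^1$-norm at most $CN^{\beta-1}$. Since $N\omega_N-\omega_\infty$ is supported in $B_\ell$, it is the Newton potential of this distribution. As $|x|^{-1}\in W^{1,1}_{\mathrm{loc}}(\R^3)$, we get
\[
\|N\omega_N-\omega_\infty\|_1\le C\int dx\,|x|V_N(x)+CN^{\beta-1}\le CN^{-\gamma}.
\]
Schur's test gives the first bound in \eqref{eq:two}.

\medskip
\textit{The condensates.} We have
\begin{equation}\label{eq:mult}
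|\widehat{V_N}(p)-\widehat{V_N}(0)|\le CN^{-\beta}|p|,\qquad\|V_N\omega_N\|_1\le CN^{\beta-1}.
\end{equation}
Thus convolution with $V_Nf_N-\fb\delta$ has norm at most $CN^{-\gamma}$ from $H^3$ to $H^2$. Subtract \eqref{eq:NLS} from \eqref{eq:Hartree} and recall that $H^2$ and $H^3$ are algebras contained in $L^\infty$. Then \eqref{eq:H4} and Gronwall's lemma give
\[
\|\ph_{N,\tau}-\ph_\tau\|_{H^2}+\big\|h_{N,\tau}-\fb|\ph_\tau|^2\big\|_\infty\le C_tN^{-\gamma}.
\]
Put $\rho[w]=\overline{\ph_\tau}\,q_\tau w_\tau$. Up to an error of $L^2$-norm at most $C_tN^{-\gamma}$, it follows that
\begin{equation}\label{eq:diff}
(\cA_N-\cA)w_\tau=q_\tau\Big[\ph_\tau\,(V_N-\fb\delta)*\big(\rho[w]-\overline{\rho[w]}\big)\Big].
\end{equation}

\textit{The flows.} We use the bilinear estimate
\begin{equation}\label{eq:bil}
\int_\R d\tau\,\big\||\nabla|^{1/2}\big(\overline{e^{i\tau\Delta}z_1}\;e^{i\tau\Delta}z_2\big)\big\|_2^2\le C\|z_1\|_{H^2}^2\|z_2\|_2^2 .
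\end{equation}
To prove it, note that the Fourier transform of the product at $p$ is a constant times $e^{-i\tau p^2}\int dp'\,e^{-2i\tau p\cdot p'}\,\overline{\widehat z_1(p')}\,\widehat z_2(p+p')$. Apply Plancherel's theorem in $\tau$, and then the Cauchy--Schwarz inequality in the two components of $p'$ orthogonal to $p$. This bounds the squared $L^2(d\tau)$-norm by
\[
\frac C{|p|}\int dp'\,(1+|p'|^2)^2\,|\widehat z_1(p')|^2\,|\widehat z_2(p+p')|^2 .
\]
Multiplying by $|p|$ and integrating over $p$ gives \eqref{eq:bil}.

The functions $\ph_\tau$ and $w_\tau$ solve the free equation with sources bounded by $C_t$ in $H^2$ and in $L^2$, respectively. Also $\rho[w]=\overline{\ph_\tau}w_\tau-\langle\ph_\tau,w_\tau\rangle|\ph_\tau|^2$. So \eqref{eq:bil}, Duhamel's formula and Minkowski's inequality give
\[
\big\||\nabla|^{1/2}\rho[w]\big\|_{L^2([0,t]\times\R^3)}\le C_t .
\]
The same bound holds for $\rho[z]$ if $z_\tau=e^{i\tau\Delta}z_0$ with $\|z_0\|_2=1$. By \eqref{eq:mult} and \eqref{eq:diff},
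\begin{align*}
\int_0^td\tau\,|\langle z_\tau,(\cA_N-\cA)w_\tau\rangle|&\le C_tN^{-\gamma}+CN^{-\beta}\int_0^td\tau\,\big\||\nabla|^{1/2}\rho[z]\big\|_2\,\big\||\nabla|^{1/2}\rho[w]\big\|_2\\
&\le C_tN^{-\gamma}.
\end{align*}
Now $(i\partial_\tau+\Delta)(w^N-w)=\cA_N(w^N-w)+(\cA_N-\cA)w$. We pair this equation with $z$, integrate from $\tau$ to $t$ and take the supremum over $z_0$. The result is
\[
\|w_\tau^N-w_\tau\|_2\le C_tN^{-\gamma}+\int_\tau^td\tau'\,Ce^{C\tau'}\|w_{\tau'}^N-w_{\tau'}\|_2 .
\]
Gronwall's lemma gives the second bound in \eqref{eq:two}.\qed

\subsection{Proof of Theorem \ref{thm}}\label{sec:proofthm}

For $s\in\R^k$ let $\chi_N(s)=\mathbb E_{\psi_{N,t}}[e^{is_1\cO_{1,N,t}}\cdots e^{is_k\cO_{k,N,t}}]$. We claim that
\begin{equation}\label{eq:char}
\big|\chi_N(s)-e^{-\frac12s\cdot\Sigma_ts}\big|\le C_t\big(\eps+N^{-\gamma}|s|^2+N^{-1/2}|s|^3\big).
\end{equation}
Since $\operatorname{Re}(s\cdot\Sigma_ts)=\|\sum_js_j\nu_{j,t}\|_2^2\ge0$, the left side is at most $2$. So we may indeed assume that $N$ is large.

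Take $\tau=t$ and put $e_j=qO_j\ph$. By \eqref{eq:dG}, $\cU_\ph\cO_{j,N,t}\cU_\ph^*$ is the restriction of the self-adjoint operator
\[
Y_j=N^{-1/2}\Big[\sigma_0\,a(e_j)+a^*(e_j)\sigma_0+\dG\big(q(O_j-\langle\ph,O_j\ph\rangle)q\big)\Big]
\]
to its reducing subspace $\cF_{\perp\ph}^{\le N}$. Let $\Phi=\bU_t\Omega$. By Proposition \ref{prop:norm},
\[
\big|\chi_N(s)-\langle\Phi,e^{is_1Y_1}\cdots e^{is_kY_k}\Phi\rangle\big|\le C_t\,\eps .
\]

Next we have the two bounds
\[
\|(Y_j-\phi_a(e_j))\xi\|\le CN^{-1/2}\|(\cN+1)\xi\|,\qquad\|(\cN+1)e^{i\phi_a(f)}\Phi\|\le C_t(1+\|f\|_2^2).
\]
The first follows from $|1-\sigma_0/\sqrt N|\le(\cN/N)^{1/2}$. The second follows from Lemma \ref{lem:c} and the identity $e^{-i\phi_a(f)}\cN e^{i\phi_a(f)}=\cN+\phi_a(if)+\|f\|_2^2$. We replace $Y_k,\dots,Y_1$ in turn by $\phi_a(e_k),\dots,\phi_a(e_1)$, using
\[
e^{is_jY_j}-e^{is_j\phi_a(e_j)}=i\int_0^{s_j}d\lambda\;e^{i(s_j-\lambda)Y_j}\big(Y_j-\phi_a(e_j)\big)e^{i\lambda\phi_a(e_j)} .
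\]
In each step the factors to the left of $Y_j-\phi_a(e_j)$ are unitary. Those to its right multiply to a phase times $e^{i\phi_a(f)}$ with $\|f\|_2\le C|s|$. The total error is thus at most $C_tN^{-1/2}|s|(1+|s|^2)\le C_t(\eps+N^{-1/2}|s|^3)$.

By Proposition \ref{prop:bog} and the Weyl relations,
\[
\langle\Phi,e^{is_1\phi_a(e_1)}\cdots e^{is_k\phi_a(e_k)}\Phi\rangle=e^{-\frac12s\cdot\Sigma_{N,t}s},
\]
where $\Sigma_{N,t}$ is defined like $\Sigma_t$, with $\Theta_{N,t}e_j$ in place of $\nu_{j,t}$. The same proposition and the bound $\|\ph_{N,t}-\ph_t\|_2\le C_tN^{-\gamma}$ from its proof give $\|\Sigma_{N,t}-\Sigma_t\|\le C_tN^{-\gamma}$. Since $|e^{-z}-e^{-z'}|\le|z-z'|$ for $\operatorname{Re}z,\operatorname{Re}z'\ge0$, the claim \eqref{eq:char} follows.

For $\alpha\le(1-\beta)/2$, the right side of \eqref{eq:char} is at most
\[
C_tN^{-\alpha}\prod_{j=1}^k\big(1+N^{\alpha-\gamma}|s_j|^2+N^{\alpha-1/2}|s_j|^3\big).
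\]
We integrate against $\prod_j\widehat g_j(s_j)$. The integral of $\chi_N$ is the expectation value in the theorem, and
\[
\int ds\,\prod_{j=1}^k\widehat g_j(s_j)\,e^{-\frac12s\cdot\Sigma_ts}=\frac1{\sqrt{(2\pi)^k\det\Sigma_t}}\int dx\,\prod_{j=1}^kg_j(x_j)\,e^{-\frac12x\cdot\Sigma_t^{-1}x}.
\]
With $\Sigma_t+\lambda$, $\lambda>0$, in place of $\Sigma_t$, this identity is the Fourier transform of a Gaussian, and both exponentials have modulus at most one. As $\Sigma_t$ is invertible and $g_j,\widehat g_j\in L^1(\R)$, dominated convergence allows us to let $\lambda\downarrow0$. The theorem is proved.\qed

\end{document}
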